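# On the positivity of instanton bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we determine which twists of a very general $n$-instanton $E$ on $\mathbb P_3$ are nef and which are big. For $m\ge0$, the bundle $E(m)$ is nef if and only if $m^2\ge n$, and big if and only if $m^2>n$. When $n$ is a square we obtain an analogue of Nagata's theorem on a square number of points of the plane.

## Introduction

By an $n$-instanton we mean a rank 2 bundle $E$ on complex $\mathbb P_3$ with $c_1=0$, $c_2=n\ge1$ and $H^0(E)=H^1(E(-2))=0$. Those which come from anti-self-dual connections on $S^4$ lie in one irreducible component $I_n^0$ of the moduli space $I_n$, the component of the 't Hooft bundles. For the irreducibility and smoothness of $I_n$, see [Ha] and [C-T-T] when $n\le5$, and [T] and [J-V] in general. We use none of these results, and "very general" always refers to $I_n^0$.

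Instantons are traditionally studied through their jumping lines, as in [Ha]. Here we ask how far an instanton can jump on an arbitrary curve. Put
$$\varepsilon(E)=\sup\ \frac{\deg L}{\deg\gamma^*\mathcal O(1)},$$
where $\gamma:C\to\mathbb P_3$ runs over the non-constant maps from smooth projective curves and $L$ over the line subbundles of $\gamma^*E$. Then $E(m)$ is nef exactly when $m\ge\varepsilon(E)$, and ample exactly when $m>\varepsilon(E)$. For stable bundles on the plane, the problem of finding these twists goes back to Le Potier [LeP] (see also [H-K]).

The Segre classes give $\varepsilon(E)\ge\sqrt n$. The best upper bound that we know of comes from the natural cohomology theorem of Hartshorne and Hirschowitz [H-H]. It shows that, for general $E$, the bundle $E(m)$ is globally generated when $m(m+2)\ge3n$. It also shows that $E(m)$ has no section when $(m+1)(m+3)\le3n$, so sections of the general instanton cannot close the gap between $\sqrt n$ and $\sqrt{3n}$. The bound $\sqrt n$ is attained for $n=1$, and for $n=4$ by [A-C-M]. We prove that the Segre classes are the only obstruction for integral twists, in every charge.

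> **Theorem 2.3.2.** *Let $E$ be a very general $n$-instanton and $a=\lfloor\sqrt n\rfloor$. Then*
> $$\sqrt n\ \le\ \varepsilon(E)\ \le\ \min(n/a,\ a+1).$$
> *In particular, for an integer $m\ge0$, $E(m)$ is nef if and only if $m^2\ge n$.*

> **Theorem 4.1.2.** *For $E$ very general and $m\ge0$, $E(m)$ is big if and only if $m^2>n$. If $n\ge25$ and $m^2\le n$, no positive symmetric power of $E(m)$ has a section.*

So for $n=m^2\ge25$ the bundle $E(m)$ is nef, although none of its positive symmetric powers has a section. This is the behaviour which Nagata [Ng] found for $m^2$ general points of the plane. We also obtain the complete list of Chern classes of stable nef rank 2 bundles on $\mathbb P_3$ with even $c_1$ (Corollary 4.2.2).

These results fall short of a full solution in two respects. We do not find the exact value of $\varepsilon(E)$ when $n$ is not a square, and we do not decide whether $E(m)$ is ample when $m(m-1)\le n<m^2$. They also concern only the very general instanton, and do not bear on the global structure of $I_n$.

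Our method is to specialize to an instanton with a torus action. Donaldson's theorem [D] produces such an instanton from a bundle on one plane, so we never have to solve the monad equations. Nefness can then be tested on invariant curves, as in [H-M-P] for toric bundles, and on these curves the weights at the four fixed points control the jumps. Invariant instantons were studied by Atiyah [A2]. The bundle of §3 corresponds to one of his axially symmetric hyperbolic monopoles, and we construct its sections by his weight filtrations.

In §1 we recall what we need about real instantons and prove the numerical bounds. In §2 we construct invariant instantons of every charge and prove the first theorem. The square charges are studied in §3, and the second theorem is deduced in §4.

## Notations

On the projective bundle $\mathbb P(E)$ of rank one quotients, $\xi$ is the tautological class and $h$ is the pull-back of a plane. We have $\xi^2=-nh^2$, hence
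$$(\xi+th)^3h=3t^2-n,\qquad(\xi+th)^4=4t(t^2-n).\tag{1}$$
The class $\xi+th$ is nef if and only if $t\ge\varepsilon(E)$. We call $E(m)$ big if $\xi+mh$ is big. "Very general" means outside a countable union of proper closed subsets.

Let $P_0,\dots,P_3$ be the coordinate points. We fix the real structure and the torus $T=(\mathbb C^*)^2$ given by
$$\rho(z)=(\bar z_3:\bar z_2:-\bar z_1:-\bar z_0),\qquad(\lambda,\mu)\cdot z=(z_0:\lambda z_1:\mu z_2:\lambda\mu z_3).$$
The compact torus $|\lambda|=|\mu|=1$ commutes with $\rho$. A line is *real* if $\rho$ preserves it. The lines $\ell=P_1P_2$ and $P_0P_3$ are real, and $\rho$ exchanges $P_0P_1$ with $P_2P_3$. Let $H$ be the plane $z_3=0$. On $H\smallsetminus\ell$ we use the coordinates $x=z_1/z_0$ and $y=z_2/z_0$.

A linearization may be taken for a finite cover of the torus, so weights are rational. Tori act on sections by $(\tau s)(p)=\tau(s(\tau^{-1}p))$. Thus $x$ has weight $(-1,0)$, and evaluation at a fixed point preserves weights.

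## 1. Some properties of real instantons

### 1.1 Some known results

A *real instanton* is the twistor transform of an anti-self-dual $SU(2)$-connection on $S^4$. It is trivial on every real line, and $\rho^*\bar E\simeq E$. We use the following four facts.

**(R1)** If $E$ is real and $G$ is $S^kE$ or $\mathcal End\,E$, then $H^1(G(t))=0$ for $t\le-2$. By duality, $H^2(G(t))=0$ for $t\ge-2$. This is the vanishing theorem for unitary instantons [A1, Ch. VI].

**(R2)** The real $n$-instantons form a connected totally real submanifold of $I_n$ of real dimension $8n-3$. Along it, $I_n$ is smooth of complex dimension $8n-3$ ([A1], [D]). So they lie in a single component $I_n^0$, and they are not contained in a countable union of proper closed subsets of it.

**(R3)** Restriction to $H$ gives a bijection between the isomorphism classes of the following objects [D]:

- real $n$-instantons with a special unitary trivialization on $\ell$;
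- rank 2 bundles on $H$ with $c_2=n$ and a trivialization on $\ell$.

**(R4)** Let $n'\le n$. Take the direct sum of the monad of a real $n'$-instanton and the Koszul complexes $\mathcal O(-1)\to2\mathcal O\to\mathcal O(1)$ of $n-n'$ real lines. This complex is a limit of monads of real $n$-instantons. This is the ADHM description of the Uhlenbeck compactification ([D-K, §3.4], [Nk, Ch. 3]).

**Lemma 1.1.1.** *Let $T'\subset T$ be a subtorus and $F$ a $T'$-linearized rank 2 bundle on $H$, trivial on $\ell$, with $c_2=n>0$. Then there is a real $n$-instanton $E$ with $E_H\simeq F$ which has a $T'$-linearization inducing the trivial one on $\det E$.*

After twisting by a character, we may assume that $T'$ acts trivially on $\det F$. Trivialize $F_\ell$ by a basis of eigenvectors of $H^0(F_\ell)$, and let $E$ be the instanton given by (R3).

Let $\tau$ belong to the compact torus of $T'$. It commutes with $\rho$, so $\tau^*E$ is real. The isomorphism $\tau^*F\simeq F$ changes the trivialization by a diagonal matrix of $SU(2)$, so (R3) gives $\tau^*E\simeq E$.

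The stabilizer of $E$ in $T'$ is Zariski closed, hence it is all of $T'$. Since $E$ is simple, the lifts of the elements of $T'$ which act trivially on $\det E$ form an extension of $T'$ by $\{\pm1\}$. Its identity component is a torus, and it gives the linearization. $\square$

### 1.2 The numerical bounds

**Lemma 1.2.1.** *Every rank 2 bundle $E$ on $\mathbb P_3$ with $c_1=0$ and $c_2=n>0$ satisfies $\varepsilon(E)\ge\sqrt n$.*

Let $\xi+th$ be nef. Restriction to a line gives $t\ge0$, and both numbers in (1) are non-negative. The first shows that $t>0$, and the second then gives $t^2\ge n$. $\square$

**Lemma 1.2.2.** *If $E$ is a very general $n$-instanton and $m>\sqrt n$, then $E(m)$ is big.*

By (R1) and semicontinuity, $H^2(S^kE(km))=0$ for all $k$. Therefore
$$h^0(S^kE(km))\ \ge\ \chi(S^kE(km))=\tfrac16\,m(m^2-n)\,k^4+O(k^3).\qquad\square$$

## 2. Instantons with a torus action

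### 2.1 Reduction to the orbits

If $\gamma:\mathbb P_1\to\mathbb P_3$ is non-constant and $\gamma^*E=\mathcal O(d)\oplus\mathcal O(-d)$ with $d\ge0$, we call $d/\deg\gamma^*\mathcal O(1)$ the *order* of $E$ on the image of $\gamma$. For a line this is the usual jumping order.

**Lemma 2.1.1.** *Let $\mathbb C^*$ act diagonally on $\mathbb P_3$ with distinct weights $w_0,\dots,w_3$. Let $E$ be a linearized rank 2 bundle with $c_1=0$ and weights $\pm a_i$ at $P_i$, where $a_i\ge0$.*

*a) The order of $E$ on the closure of an orbit joining $P_i$ to $P_j$ is at most $(a_i+a_j)/|w_i-w_j|$.*

*b) If $E$ has order at most $t$ on the closure of every one-dimensional orbit, then $\varepsilon(E)\le t$.*

a) Parametrize the closure equivariantly by $\gamma:\mathbb P_1\to\mathbb P_3$. Up to sign, the degree of a linearized line bundle on $\mathbb P_1$ is the difference of its weights at $0$ and $\infty$. So $\gamma^*\mathcal O(1)$ has degree $|w_i-w_j|$. If $d>0$, the subbundle $\mathcal O(d)\subset\gamma^*E$ is unique, hence invariant, and $d\le a_i+a_j$.

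b) Any curve of $\mathbb P(E)$ is numerically equivalent to its flat limit under $\mathbb C^*$, and the components of this limit are invariant. So it is enough to check that $\xi+th$ is non-negative on every invariant irreducible curve $C$.

This is clear if $C$ is a fiber. Otherwise the image of $C$ in $\mathbb P_3$ is the closure of an orbit, because the fixed points are isolated. By hypothesis, $\xi+th$ is nef on the ruled surface $\mathbb P(\gamma^*E)$ over this closure. $\square$

### 2.2 The construction

Let $T'\subset T$ be a subtorus. Let $f,g\in\mathbb C[x,y]$ be eigenvectors of $T'$, of weights $-\alpha$ and $-\beta$, whose only common zero is the origin. They define a subscheme $Z\subset H$ supported at $P_0$. Let $n$ be its length.

Since $H^1(\mathcal O_H)=H^2(\mathcal O_H)=0$, the group $\mathrm{Ext}^1(\mathcal J_Z,\mathcal O_H)$ is the free $\mathcal O_Z$-module generated by the dual of $f\wedge g$. This generator defines a vector bundle
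$$0\longrightarrow\mathcal O_H\stackrel{e}{\longrightarrow}F\longrightarrow\mathcal J_Z\longrightarrow0.\tag{2}$$
The generator is an eigenvector, so $F$ is linearized. It is trivial on $\ell$, because $Z$ does not meet $\ell$. We denote by $E_{f,g}$ the linearized real $n$-instanton given by Lemma 1.1.1.

**Proposition 2.2.1.** *The weights of $E_{f,g}$ are $\pm\frac12(\alpha+\beta)$ at $P_1$ and $P_2$, and $\pm\frac12(\alpha-\beta)$ at $P_0$ and $P_3$.*

Give $F$ the linearization induced by that of $E_{f,g}$. As $h^0(F)=1$, the section $e$ is an eigenvector, say of weight $\omega$. It does not vanish at $P_1$ or $P_2$, so the weights at these points are $\pm\omega$.

The wedge product with $e$ identifies the fiber of $F$ at $P_0$ with the space spanned by the two generators $f,g$ of $\mathcal J_Z$, and it raises weights by $\omega$. So the weights at $P_0$ are $-\alpha-\omega$ and $-\beta-\omega$. Their sum is zero, which gives $\omega=-\frac12(\alpha+\beta)$.

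Finally, the bundle is trivial on the real line $P_0P_3$, so it has the same weights at $P_3$ as at $P_0$. $\square$

### 2.3 The jumping orbits

**Proposition 2.3.1.** *For $2\le m\le n$ there is a real $n$-instanton $E$ with $\varepsilon(E)\le\max(m,\,n/m)$.*

Take the subtorus $\mu=\lambda^m$. Its weights on $\mathbb P_3$ are $0,1,m,m+1$, which are distinct. Let $E=E_{f,g}$ with
$$f=y-x^m,\qquad g=x^n.$$
The scheme $Z$ has length $n$, and Proposition 2.2.1 gives
$$a_0=a_3=\tfrac12(n-m),\qquad a_1=a_2=\tfrac12(n+m).$$

The orbit of a point joins $P_i$ to $P_j$, where $i$ and $j$ are the indices of its first and last non-zero coordinates. So when $j=i+1$ the closure of the orbit is the line $P_iP_j$. We treat these three lines directly.

- The line $P_1P_2$ is real, so the order is $0$.
- The line $P_0P_1$ is the line $y=0$ of $H$. The section $e$ vanishes on it to order $\min(m,n)=m$, so $E$ restricts to $\mathcal O(m)\oplus\mathcal O(-m)$.
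- The line $P_2P_3$ is conjugate to $P_0P_1$, so the order is again $m$.

For the other orbits we use Lemma 2.1.1 a).

- If the orbit joins $P_0$ to $P_2$, or $P_1$ to $P_3$, the order is at most $n/m$.
- If it joins $P_0$ to $P_3$, the order is at most $(n-m)/(m+1)$, which is less than $n/m$.

We conclude with Lemma 2.1.1 b). $\square$

**Theorem 2.3.2.** *Let $E$ be a very general $n$-instanton and $a=\lfloor\sqrt n\rfloor$. Then $\sqrt n\le\varepsilon(E)\le\min(n/a,\,a+1)$. In particular, for an integer $m\ge0$, $E(m)$ is nef if and only if $m^2\ge n$.*

The lower bound is Lemma 1.2.1. Ampleness is open in families, so a rational class which is nef on one fiber is nef on a very general fiber. It is therefore enough to find one member of $I_n^0$ satisfying the upper bound.

For $n\ge4$, apply Proposition 2.3.1 with $m=a$ or $m=a+1$. For $n=2,3$, apply it with $m=2$. For $n=1$, the bundle $E(1)$ is a quotient of $\Omega(2)$, so it is globally generated.

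Finally, if $m^2\ge n$, then either $m\ge a+1$, or $m=a=n/a$. In both cases $m\ge\varepsilon(E)$. $\square$

## 3. The square charges

In this section $m\ge2$, and $E$ is the $T$-linearized real instanton $E_{x^m,y^m}$ of charge $m^2$. We put $W=H^0(E(m))$.

### 3.1 Four sections

**Proposition 3.1.1.** *The space $W$ has dimension 4 and generates $E(m)$. No non-zero element of $W$ vanishes at both $P_0$ and $P_3$.*

Linearize $\mathcal O(1)$ so that $z_0,z_1,z_2,z_3$ have weights $\frac12(1,1)$, $\frac12(-1,1)$, $\frac12(1,-1)$, $\frac12(-1,-1)$. By Proposition 2.2.1, the weights of $E(m)$ at the fixed points are as follows.

| $P_0$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|
| $(m,0),\ (0,m)$ | $(-m,0),\ (0,m)$ | $(m,0),\ (0,-m)$ | $(-m,0),\ (0,-m)$ |

The subtorus $\lambda=1$ fixes the lines $L=P_0P_1$ and $L'=P_2P_3$ pointwise. It splits $E(m)_L$ into two line bundles, of weights $m$ and $0$. The first one, $\Lambda$, has $T$-weight $(0,m)$ at both ends of $L$, so it is trivial.

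The projection $\pi:\mathbb P_3\smallsetminus L'\to L$ is a vector bundle, and our subtorus acts on it by scaling. Locally on $L$, the graded module $\pi_*E(m)$ is projective, hence free, with two generators of weights $m$ and $0$. The functions of positive degree on the fibers have negative weight. So the part of weight $m$ of $\pi_*E(m)$ restricts isomorphically onto $\Lambda$.

This gives a section of $E(m)$ on $\mathbb P_3\smallsetminus L'$, of $T$-weight $(0,m)$, which vanishes nowhere on $L$. It extends across $L'$, which has codimension 2. The same argument applies to the lines $P_0P_2$, $P_1P_3$ and $P_2P_3$, with the lowest weight in place of the highest for the last two.

We obtain sections $s_1,\dots,s_4$ of weights $(\pm m,0)$ and $(0,\pm m)$. By the table they generate $E(m)$ at the four fixed points. They then generate it everywhere, since a non-empty closed invariant set contains a fixed point. The table also shows that their span maps isomorphically onto the sum of the fibers at $P_0$ and $P_3$.

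It remains to see that they span $W$. Let $s\in W$ be an eigenvector of weight $\chi$ which is not proportional to any $s_i$. The zero locus of $s_i$ misses a line, so it has codimension at least 2, and therefore $s\wedge s_i\ne0$. This product is a form of degree $2m$, so its weight lies in the square $[-m,m]^2$. As this holds for all four $s_i$, we get $\chi=0$.

The weights now force the four forms $s\wedge s_i$ to be non-zero multiples of
$$z_0^mz_1^m,\quad z_0^mz_2^m,\quad z_1^mz_3^m,\quad z_2^mz_3^m.$$
So the zero scheme $Y$ of $s$ has as its support the two disjoint lines $P_1P_2$ and $P_0P_3$. Then $H^1(E(-m))=H^1(\mathcal J_Y)\ne0$, which contradicts (R1). $\square$

**Corollary 3.1.2.** *Let $k\ge1$. Then $H^0(S^kE(t))=0$ for $t<km$, and $H^0(S^kE(km))=S^kW$. Moreover, the multiplication map*
$$H^1(E(m))\otimes S^{k-1}W\longrightarrow H^1(S^kE(km))$$
*is injective.*

The class $\xi+mh$ is nef, and (1) gives $(k\xi+th)(\xi+mh)^3=2m^2(t-km)$. This proves the first assertion.

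Let $K$ be the kernel of $W\otimes\mathcal O\to E(m)$. It has rank 2 and determinant $\mathcal O(-2m)$, and $H^0(K)=H^1(K)=0$. The kernel $J$ of $S^kW\otimes\mathcal O\to S^kE(km)$ has the Koszul resolution
$$0\longrightarrow\mathcal O(-2m)\otimes S^{k-2}W\longrightarrow K\otimes S^{k-1}W\longrightarrow J\longrightarrow0 .$$
Hence $H^0(J)=H^1(J)=0$, which proves the second assertion.

The resolution also shows that $H^2(K)\otimes S^{k-1}W\to H^2(J)$ is injective. The connecting isomorphisms identify this map with the multiplication map. $\square$

### 3.2 Deforming the sections away

**Lemma 3.2.1.** *For every non-zero $s\in W$, the map $H^1(\mathcal End\,E)\to H^1(E(m))$, $u\mapsto u\cdot s$, has rank at least $\binom{m-1}2$.*

The real structure exchanges $P_0$ and $P_3$, and it induces antilinear bijections of all these spaces which are compatible with the product. So by Proposition 3.1.1 we may assume that $s(P_0)\ne0$.

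Let $F=E_H$. By (R1), the map $H^1(\mathcal End\,E)\to H^1(\mathcal End\,F)$ is surjective. By (2) and the Koszul resolution of $\mathcal J_Z$, we have $h^1(F(m))=h^1(\mathcal J_Z(m))=\binom{m-1}2$. So it is enough to prove that $s$ maps $H^1(\mathcal End\,F)$ onto $H^1(F(m))$. By Serre duality, this means that
$$H^1(F(-m-3))\stackrel{\otimes s}{\longrightarrow}H^1(F\otimes F(-3))\tag{3}$$
is injective.

The extension (2) is a push-out of the Koszul resolution, so $F$ is the cokernel of
$$(z_1^m,\ z_2^m,\ z_0^{2m}):\ \mathcal O_H(-2m)\longrightarrow2\,\mathcal O_H(-m)\oplus\mathcal O_H .$$
Thus $s_H$ is represented by a triple $(b,c,q)$, where $b,c$ are constants and $q$ is a form of degree $m$. The condition $s(P_0)\ne0$ means that $(b,c)\ne0$, say $b\neq0$. The zero scheme $Y$ of $s_H$ is given by
$$bz_2^m-cz_1^m=0,\qquad bz_0^{2m}-qz_1^m=0 .$$
The first curve is a union of lines through $P_0$, and the second does not contain $P_0$. So $Y$ is a finite complete intersection of type $(m,2m)$ which avoids $P_0$.

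Tensor the sequence $0\to\mathcal O_H(-m)\to F\to\mathcal J_Y(m)\to0$ by $F(-3)$. It shows that the kernel of (3) is a quotient of $H^0(\mathcal J_Y\otimes F(m-3))$. Every section of $F(m-3)$ is $e$ times a form of degree $m-3$. The section $e$ does not vanish on $Y$, and $Y$ lies on no curve of degree less than $m$. So this group is zero. $\square$

**Proposition 3.2.2.** *If $m\ge5$ and $E'$ is a very general $m^2$-instanton, then $H^0(S^kE'(km))=0$ for all $k\ge1$.*

Consider the pairs $(u,[s])$ with $u\in H^1(\mathcal End\,E)$, $0\neq s\in W$ and $u\cdot s=0$. By Lemma 3.2.1 they form a set of dimension at most $h^1(\mathcal End\,E)+3-6$. So there is a class $u$ such that $u\cdot s_1,\dots,u\cdot s_4$ are linearly independent.

Let $\varphi\in S^kW$ be non-zero. The obstruction to extending $\varphi$ along the first order deformation $u$ is the image in $H^1(S^kE(km))$ of
$$\sum_i\,(u\cdot s_i)\otimes\frac{\partial\varphi}{\partial s_i}.$$
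This tensor is non-zero. By Corollary 3.1.2, no non-zero section of $S^kE(km)$ extends along $u$.

Since $H^2(\mathcal End\,E)=0$, the class $u$ is tangent to a deformation of $E$ over a smooth curve. Suppose that the $k$-th symmetric power, twisted by $km$, had a non-zero section on the generic fiber. After multiplication by a power of a local parameter, it would specialize to a non-zero section of $S^kE(km)$ which extends along $u$. This is impossible, so for each $k$ the vanishing holds on a dense open subset of $I^0_{m^2}$. $\square$

## 4. Applications

### 4.1 Big twists

**Lemma 4.1.1.** *Let $n'\le n$, and suppose that $H^0(S^kE'(t))=0$ for some real $n'$-instanton $E'$. Then $H^0(S^kE(t))=0$ for a general $E\in I_n^0$.*

Otherwise, by semicontinuity, this group is non-zero at every point of $I_n^0$.

By (R4) there is a complex over a discrete valuation ring with the following properties. Its generic fiber is the monad of a point of $I_n^0$. Its special fiber is the sum of the monad of $E'$ and the Koszul complexes of some lines. Away from these lines in the special fiber, its cohomology is a vector bundle which restricts to $E'$.

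Take a non-zero section of the twisted symmetric power on the generic fiber. Multiply it by the power of the uniformizer which makes it regular and not identically zero on the special fiber. We obtain a non-zero section of $S^kE'(t)$ outside finitely many lines. It extends to $\mathbb P_3$, which is a contradiction. $\square$

**Theorem 4.1.2.** *Let $E$ be a very general $n$-instanton and $m\ge0$. Then $E(m)$ is big if and only if $m^2>n$. If $n\ge25$ and $m^2\le n$, then $H^0(S^kE(km))=0$ for all $k\ge1$.*

One implication is Lemma 1.2.2. Now let $m\le a=\lfloor\sqrt n\rfloor$. Corollary 3.1.2 gives a real $a^2$-instanton $E'$ with $H^0(S^kE'(ka-1))=0$ for all $k\ge1$. When $a=1$, the same intersection computation applies to any 1-instanton. By Lemma 4.1.1, no class $k(\xi+mh)-h$ is effective on $\mathbb P(E)$, so $\xi+mh$ is not big.

If $a\ge5$, Proposition 3.2.2 and (R2) give a real $a^2$-instanton $E'$ with $H^0(S^kE'(ka))=0$ for all $k\ge1$. We apply Lemma 4.1.1 again. $\square$

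### 4.2 Cones and Chern classes

**Corollary 4.2.1.** *Let $E$ be a very general instanton of charge $m^2$. The nef cone and the pseudo-effective cone of $\mathbb P(E)$ coincide, and they are spanned by $h$ and $\xi+mh$. If $m\ge5$, no positive multiple of $\xi+mh$ is effective, so $\mathbb P(E)$ is not a Mori dream space.*

The Picard number is 2, and both classes are nef and not big. The last assertion follows from Theorem 4.1.2, because nef divisors on a Mori dream space are semiample. $\square$

**Corollary 4.2.2.** *Let $m\ge1$. There is a stable nef rank 2 bundle on $\mathbb P_3$ with Chern classes $(2m,c_2)$ if and only if $m^2<c_2\le2m^2$. It can be chosen ample when $c_2<2m^2-m$.*

Write the bundle as $E(m)$ with $c_1(E)=0$ and $c_2(E)=n=c_2-m^2$. Stability forces $n>0$, and nefness forces $n\le m^2$ by Lemma 1.2.1. Conversely, Theorem 2.3.2 gives an instanton with $\varepsilon(E)\le m$ when $0<n\le m^2$, and with $\varepsilon(E)<m$ when $0<n<m(m-1)$. $\square$
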